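\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sn}{\mathsf n}
\newcommand{\sd}{\mathsf d}
\newcommand{\sy}{\mathsf y}
\newcommand{\Div}{\operatorname{Div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{On the Vlasov-Poisson-Fokker-Planck equation\\ far from Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that solutions of the three-dimensional Vlasov-Poisson-Fokker-Planck
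equations converge exponentially to the Maxwellian for initial perturbations of
any size, in the whole space and in the periodic box. The rate is explicit for all
friction and diffusion coefficients, and it is optimal in the whole space.
\end{abstract}

\section{Introduction}

This article concerns the relaxation of large solutions of the
Vlasov-Poisson-Fokker-Planck (VPFP) system with a neutralizing background:
\[
f_t+v\cdot\nabla_xf+\operatorname{div}_v((E-\beta v)f)=D\Delta_vf,\qquad
E=-\nabla\phi,\quad-\Delta\phi=\int_{\R^3}f\,dv-1 .
\]
Here $f(t,x,v)\ge0$ is the distribution of particles, $\beta,D>0$ are the friction
and diffusion coefficients, $v\in\R^3$, and $x\in\Omega$, where $\Omega$ is $\R^3$ or
a periodic box. Measuring $x$ and $v$ in units of $\sqrt{D/\beta}$ reduces the
problem to $D=\beta$. The kinetic equation becomes
\begin{equation}\label{VPFP}
\K f:=f_t+v\cdot\nabla_xf+E\cdot\nabla_vf-\beta\nabla_v\cdot(\nabla_vf+vf)=0,
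\end{equation}
and the equilibrium is $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $E=0$. With
$f=\mu+\sqrt\mu\,g$, $a=\nabla_v+\frac v2$ and $a^*=-\nabla_v+\frac v2$, we have
\begin{equation}\label{pVPFP}
g_t+v\cdot\nabla_xg-E\cdot v\sqrt\mu+\beta a^*\!\cdot ag=a^*\!\cdot(Eg),\qquad
-\Delta\phi=\int g\sqrt\mu\,dv .
\end{equation}

Hwang and Jang \cite{HJ} proved, for $\beta=1$, that perturbations which are small in
$H^N_xL^2_v$, $N\ge3$, decay exponentially. Their rate for the squared norm is at most
$1/20$. Zhong \cite{Z} treated small data in the diffusive scaling by spectral
analysis. In the presence of a confining potential, exponential decay is known for
weak coupling \cite{HT}, for the linearized system \cite{ADLT}, and for arbitrary
coupling and small perturbations \cite{T,GH}. Herda and Rodrigues \cite{HR} allowed
large data on the two-dimensional torus when the Debye length is large enough.
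Without any smallness, Bouchut and Dolbeault \cite{BD} proved convergence in the
confined case, with no rate.

To our knowledge, every convergence rate known for the nonlinear system requires a
small perturbation or a weak coupling. Our goal is to remove these assumptions for
\eqref{VPFP} and to find the best rate.

We also recall the existence theory. Bouchut \cite{B} constructed global smooth
solutions of finite mass in $\R^3$, following the moment method of Lions and Perthame
\cite{LP}. Serre \cite{S1,S2} introduced compensated integrability, and observed that
a repulsive force is the divergence of a positive tensor. Wang \cite{Wa} used Serre's
inequality to bound the density of Vlasov-Poisson solutions in $L^2_{t,x}$ and to
propagate moments. Wu \cite{Wu} included velocity diffusion, and Katriadakis \cite{Ka}
applied the inequality to subsets of the particles. These arguments rest on a bound for
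$\|f\|_\infty$. Under friction the maximum principle gives only
$\|f(t)\|_\infty\le e^{3\beta t}\|f(0)\|_\infty$, and this growth is the main obstacle
to estimates that are uniform in time.

\section{Notations and Main Results}

We write $\|\cdot\|_q$ for the $L^q$ norm on $\Omega$ or $\Omega\times\R^3$, and
$\|\cdot\|=\|\cdot\|_2$. The norm of $H^N_xL^2_v$ is $\|\cdot\|_{H^N}$. For a function
$w(x,v)$ let $\rho_w=\int w\,dv$ and $j_w=\int vw\,dv$. We put
\[
\rho=\rho_f,\qquad j=j_f,\qquad\sigma=\rho-1,\qquad h=f/\mu .
\]
If $\Q$ denotes the orthogonal projection onto gradient fields, then $E_t=-\Q j$.
All constants may depend on $\beta$ and $\Omega$.

\begin{definition}[Instant energy and free energy]
With $\Phi(h)=h\log h-h+1$, let
\[
\E_N=\sum_{|\alpha|\le N}\big(\|\partial_x^\alpha g\|^2+\|\partial_x^\alpha E\|^2\big),
\qquad\F=\iint\mu\,\Phi(h)\,dxdv+\frac12\|E\|^2 .
\]
A datum is admissible if $f(0)\ge0$ and $\E_N(0)<\infty$. In the periodic box this
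includes $\int\sigma\,dx=0$.
\end{definition}

We have $\F\le\E_0$, and the free energy obeys the classical identity
\begin{equation}\label{free}
\frac{d\F}{dt}=-\beta\D,\qquad\D=\iint\mu\,\frac{|\nabla_vh|^2}{h}\,dxdv .
\end{equation}

\begin{definition}[Decay rate]
Let $\gamma=\beta$ if $\beta\le2$, and $\gamma=\beta-\sqrt{\beta^2-4}$ if $\beta\ge2$. Let
\[
\omega(t)=e^{-\gamma t/2}\quad(\beta\ne2),\qquad\omega(t)=(1+t)e^{-t}\quad(\beta=2).
\]
\end{definition}

This is the decay of the damped plasma oscillation $E''+\beta E'+E=0$. Note that
$\omega\le1$ and $\omega(t-\tau)\omega(\tau)\le(1+\tau)\omega(t)$. Our first theorem
has no smallness assumption.

\begin{theorem}\label{thm1}
Let $\beta>0$, $N\ge1$ and $M>0$. Every admissible datum with $\E_N(0)\le M$ has a
unique global solution with $(g,E)\in C([0,\infty);H^N_xL^2_v\times H^N_x)$. It satisfies
$f\ge0$ and
\[
\E_N(t)\le C\,\omega(t)^2\,\E_N(0)\qquad(t\ge0),
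\]
where $C$ depends only on $\beta,\Omega,N,M$.
\end{theorem}

For $\beta=1$ this reads $\E_N(t)\le Ce^{-t}\E_N(0)$. The next theorem shows that in the
whole space $\omega$ cannot be replaced by any function that decays faster.

\begin{theorem}\label{thm2}
Let $\Omega=\R^3$, and let $\epsilon(t)>0$ tend to zero as $t\to\infty$. There are
admissible data, with $\E_N(0)$ as small as we wish, such that
$\E_0(t)\ge\epsilon(t)\omega(t)^2$ for all large $t$.
\end{theorem}

Theorem \ref{thm2} follows quickly from Theorem \ref{thm1}, so we prove it here. The pair
$U=(E,\Q j)$ satisfies
\[
U_t=JU+\Big(0,\ \Q\Big[\sigma E-\Div\int v\otimes v\,\sqrt\mu\,g\,dv\Big]\Big),\qquad
J=\begin{pmatrix}0&-1\\1&-\beta\end{pmatrix},
\]
where $|e^{tJ}|\le C\omega(t)$ and $|e^{tJ}(1,0)^T|\ge c\,\omega(t)$. Let $P_r$ project
onto the frequencies $|\xi|\le r\le1$, and suppose $\E_N(0)\le1$ and $j(0)=0$. By Theorem
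\ref{thm1} and Bernstein's inequality, $P_r$ of the source has $L^2$ norm at most
$Cr\omega+Cr^{3/2}\omega^2$. Duhamel's formula with $r=t^{-3}$ gives
\[
\E_0(t)^{1/2}\ge\omega(t)\big(c\|P_{t^{-3}}E(0)\|-C/t\big)\qquad(t\ge1).
\]
As $r\to0$, $\|P_rE(0)\|$ can tend to zero arbitrarily slowly. So we may choose a gradient
field $E(0)$, with frequencies in the unit ball, such that
$\|P_{t^{-3}}E(0)\|/(\epsilon(t)^{1/2}+1/t)\to\infty$. After multiplying it by a small
constant, we take $f(0)=(1+\nabla\cdot E(0))\mu$. This proves Theorem \ref{thm2}.

The first step towards Theorem \ref{thm1} is an estimate whose constants involve no
norm of the datum other than its free energy.

\begin{theorem}\label{thm3}
For each $M>0$ there are $C,\lambda>0$ such that the solutions of Theorem \ref{thm1} with
$\F(0)\le M$ satisfy $\F(t)\le Ce^{-\lambda t}\F(0)$.
\end{theorem}

\begin{remark}
We do not claim that $\omega$ is optimal in a fixed periodic box, or that the constants
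in Theorem \ref{thm3} can be chosen independently of $M$. Confining potentials are not
treated.
\end{remark}

The proof separates $f$ into a part below a Gaussian barrier and a concentrated part of
energy $\G$. Serre's inequality gives extra integrability of the concentrated part. With
it, the method of macroscopic equations \cite{G,HJ,DMS}, applied to a bounded function of
$f$, yields Theorem \ref{thm3}. We then show that $\G$ decays at least like
$e^{-3\beta t/2}$. The $L^2_{t,x}$ norm of the density is controlled through
$\|f\|_\infty^{2/3}\G^{4/3}$, so this decay offsets the growth allowed by the maximum
principle. It follows that $f$ stays bounded and that $E\to0$ uniformly. From then on the
nonlinear term in \eqref{pVPFP} is a small perturbation. The exact rate comes from a
twisted norm in the spirit of \cite{V,AE}.

\section{Energy estimates}

\subsection{Instant energy estimates}

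Let $\alpha_1=\|E\|+\|\sigma\|_4$, and $\alpha_N=\alpha_1+\E_{N-1}^{1/2}$ for $N\ge2$.

\begin{proposition}\label{local}
Let $N\ge1$. Each admissible datum has a unique maximal solution. It depends continuously
on the datum, $f\ge0$, and $\E_N\le4\E_N(0)$ up to a time bounded below in terms of
$\E_N(0)$. Moreover,
\begin{equation}\label{prod}
\|Eg\|_{H^N}\le C\alpha_N\E_N^{1/2},\qquad\frac{d}{dt}\E_N\le C\alpha_N^2\E_N .
\end{equation}
In particular, the solution continues as long as $\alpha_1$ is bounded.
\end{proposition}

\begin{proof}
Replace the right side of \eqref{pVPFP} by $a^*\!\cdot R$. This source has zero density,
so $E_t=-\Q j$ still holds, and
\begin{equation}\label{lin}
\frac d{dt}\E_N+\beta\|ag\|_{H^N}^2\le\beta^{-1}\|R\|_{H^N}^2 .
\end{equation}
We have $\|E\|_\infty+\|\nabla E\|_4\le C\alpha_1$. As $H^1\subset L^4$, this handles the
terms of $\partial_x^n(Eg)$, $n\le N$, with at most one derivative on $E$. For
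$2\le i\le n$,
\[
\|\partial_x^iE\,\partial_x^{n-i}g\|\le\|\partial_x^iE\|_6\|\partial_x^{n-i}g\|_{L^3_xL^2_v}
\le C\E_N^{1/2}\E_{N-1}^{1/2}.
\]
This proves \eqref{prod}. The same bounds show that $(g_1,g_2)\mapsto E[g_1]g_2$ is a
bounded bilinear map for the norm $\E_N^{1/2}$, so \eqref{lin} gives the local theory by
contraction. Positivity follows from the maximum principle. The last assertion follows
from \eqref{prod} by induction on $N$.
\end{proof}

An admissible datum can be approximated, without increasing $\E_N$, by mollifying $g$ in
$x$ and applying $(1-\varepsilon)e^{-\varepsilon a^*\cdot a}$. For such data $f>0$, and all
derivatives of $g$ lie in $L^2$ with all polynomial weights in $v$. The usual energy
estimates propagate these properties throughout the lifespan. Our constants do not depend
on the approximation, so \emph{we consider only these regular solutions}. Until global
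existence is proved, all time intervals are intersected with the lifespan.

For a regular solution $E$ is smooth and bounded. The linear equation $\K w=0$ then has a
comparison principle and a positive, mass-preserving evolution $\mathcal U(t,t_0)$, with
$\|\mathcal U(t,t_0)\|_{L^\infty\to L^\infty}\le e^{3\beta(t-t_0)}$. The identities for
linear equations used below are justified by smoothing the data and the sources.

\subsection{Compensated integrability}

We use the following case of Serre's theorem \cite[Theorem 2.3]{S1}. \emph{If $\mathsf B$
is a bounded, compactly supported field of positive semidefinite symmetric $4\times4$
matrices on $\R^4$, whose row-wise divergence is a finite measure, then}
\[
\int(\det\mathsf B)^{1/3}\le C\|\Div\mathsf B\|_{\mathcal M}^{4/3}.
\]
For a field on $I\times\Omega$ with first column $\mathsf B^0$, we extend by zero in time
and cut off in $x$. This gives
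\begin{equation}\label{serre}
\Big(\int_I\!\int_\Omega(\det\mathsf B)^{1/3}\Big)^{3/4}
\le C\Big(\|\mathsf B\|_{L^1_{t,x}}+\|\Div\mathsf B\|_{L^1_{t,x}}
+\sum_{t\in\partial I}\|\mathsf B^0(t)\|_1\Big).
\end{equation}
For $w\ge0$ define
\[
\mathsf T[w]=\int(1,v)\otimes(1,v)\,w\,dv,\qquad y[w]=(\det\mathsf T[w])^{1/3},
\]
\[
n[w]=\int w^{4/3}dv,\qquad d[w]=\int|\nabla_vw^{2/3}|^2dv .
\]

\begin{lemma}\label{point}
Pointwise in $(t,x)$,
\[
\rho_w^2\le C\|w\|_\infty^{2/3}y,\qquad\rho_w^{4/3}\le Cn^{2/3}y^{1/3},\qquad
n\le Cy^{2/5}d^{3/5}.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be the determinant of the covariance matrix of $w/\rho_w$. Then
$y=\rho_w^{4/3}\Delta^{1/3}$, which is invariant under translation in $v$. By Chebyshev's
inequality, half of the mass lies in an ellipsoid of volume $C\Delta^{1/2}$. Hence
$\rho_w\le C\|w\|_\infty\Delta^{1/2}$ and $\rho_w\le Cn^{3/4}\Delta^{1/8}$, which are the
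first two claims. The H\"older and Sobolev inequalities for $w^{2/3}$ give
$n\le C\rho_w^{8/9}d^{1/3}$. Inserting the second claim gives the third.
\end{proof}

The next two results adapt the smoothing arguments of Nash and Moser. We write
$\sn(t)=\int n[w]dx$ and $\sd(t)=\int d[w]dx$.

\begin{lemma}\label{nash}
Let $w,s\ge0$ and $\K w=s$ for $0\le t\le\tau\le2$. Suppose that
$\sn\le C\sy^{2/5}(\sd+\sn)^{3/5}$ for some function $\sy(t)$. Then for $\ell\ge5/2$,
\[
\tau^\ell\sn(\tau)\le C_\ell\int_0^\tau\big(t^{\ell-5/2}\sy+\|s\|_{4/3}^{4/3}\big)dt .
\]
\end{lemma}

\begin{proof}
We have $\sn'=\beta\sn-\beta\sd+\frac43\iint w^{1/3}s$. Therefore
\[
(t^\ell\sn)'\le Ct^{\ell-1}\sn-\beta t^\ell(\sd+\sn)+C\|s\|_{4/3}^{4/3}.
\]
By Young's inequality the first term is at most
$\beta t^\ell(\sd+\sn)+Ct^{\ell-5/2}\sy$.
\end{proof}

\begin{proposition}\label{smooth}
If $0<\tau\le1$ and $\int_{t_0}^{t_0+\tau}\|E\|_6\,dt\le M$, then
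\[
\|\mathcal U(t_0+\tau,t_0)\|_{L^1\to L^\infty}\le C(M)\tau^{-36}.
\]
\end{proposition}

\begin{proof}
Take $t_0=0$, and let $w\ge0$ solve $\K w=0$ with a smooth compactly supported datum of
mass one. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For
$z\in\mathbb Z^3$ put $w_z=\chi(v-e^{-\beta t}z)^3w$. For $t\le1$ the balls
$B_1(e^{-\beta t}z)$ cover $\R^3$, and the balls $B_2(e^{-\beta t}z)$ have bounded overlap.
Lemma \ref{point} and H\"older's inequality show that the hypothesis of Lemma \ref{nash}
holds with $\sy=\sum_z\int y[w_z]dx$.

Let $\varrho_z=\int_{B_2(e^{-\beta t}z)}w\,dv$ and $m_z=\int\varrho_z\,dx$, and let $\sn_z$
be the integral of $w^{4/3}$ over $\Omega\times B_2(e^{-\beta t}z)$. The change of variables
\[
v'=v-e^{-\beta t}z,\qquad x'=x-\beta^{-1}(1-e^{-\beta t})z
\]
preserves the form of $\K$ and only translates $E$. In these variables the equation gives
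\[
|\mathsf T[w_z]|\le C\varrho_z,\qquad|\Div\mathsf T[w_z]|\le C(1+|E|)\varrho_z .
\]
Also $\|\varrho_z\|_{6/5}\le m_z^{1/3}\|\varrho_z\|_{4/3}^{2/3}\le Cm_z^{1/3}\sn_z^{1/2}$.
Applying \eqref{serre} to $t^6\mathsf T[w_z]$, we get
\[
\Big(\int_0^\tau\!\!\int t^8y[w_z]\Big)^{3/4}
\le Cm_z(\tau)+C\int_0^\tau\big(m_z+t^6\|E\|_6\,m_z^{1/3}\sn_z^{1/2}\big)dt .
\]
We take the $\ell^{4/3}$ norm in $z$. Since $\sum m_z\le C$ and $\sum\sn_z\le C\sn$,
\[
\|m_z^{1/3}\sn_z^{1/2}\|_{\ell^{4/3}}\le\|m_z^{1/3}\|_{\ell^4}\|\sn_z^{1/2}\|_{\ell^2}
\le C\sn^{1/2}.
\]
Let $X=\sup_{t\le\tau}t^{12}\sn(t)$, which is finite. Lemma \ref{nash} with $\ell=12$ now
gives
\[
X\le C\int_0^\tau t^8\sy\,dt\le C(1+MX^{1/2})^{4/3}.
\]
Hence $X\le C(M)$, that is, $\|\mathcal U(\tau,0)\|_{L^1\to L^{4/3}}\le C\tau^{-9}$.

Interpolation with the $L^\infty$ bound gives
$\|\mathcal U\|_{L^q\to L^{4q/3}}\le(C\tau^{-9})^{1/q}e^{3\beta\tau}$ on any subinterval of
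length $\tau$. Compose these estimates with $q_i=(4/3)^i$ on consecutive intervals of
lengths $2^{-i-1}\tau$, $i\ge0$. Since $\sum1/q_i=4$, the result follows.
\end{proof}

\subsection{The concentrated part}\label{split}

Fix $t_0\ge0$, $0<\eta\le\frac12$ and $A\ge1$. Put $I=[t_0,t_0+2]$, $\F_0=\F(t_0)$ and
\[
b(v)=Ae^{-(1-\eta)|v|^2/2},\qquad Z=(|E|-\beta\eta)_+ .
\]
We have $\K b/b=\beta\eta(1-\eta)|v|^2-3\beta\eta-(1-\eta)E\cdot v$. Consequently
\begin{equation}\label{barrier}
(\K+Z|v|)(e^{\kappa t}b)\ge0\qquad\text{for }\kappa\ge4\beta\eta .
\end{equation}
Let $p$ solve $(\K+Z|v|)p=0$ with $p(t_0)=\min(f(t_0),b)$, and let $w=f-p$. By comparison,
$0\le p\le\min(f,e^{4\beta\eta(t-t_0)}b)$. Hence $0\le w\le f$ and
\[
\K w=s,\qquad0\le s:=Z|v|p\le CZ|v|b,\qquad w(t_0)=(f(t_0)-b)_+ .
\]
Let $G(x)=e^{-|x|}/(4\pi|x|)$, the kernel of $(1-\Delta)^{-1}$. Define
\[
E_w=-\nabla G*\rho_w,\qquad\widetilde E=E-E_w,
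\]
\[
m=\iint w,\qquad K=\frac12\iint|v|^2w,\qquad V=\frac12\int\rho_w\,G*\rho_w,\qquad
\G=m+K+V .
\]

\begin{proposition}\label{conc}
Let $\F_0\le M$. The following estimates hold on $I$, with constants that depend on $M$ and
$\eta$ but not on $A$.
\begin{itemize}
\item[(a)] We have $\G(t_0)\le CA^2\F_0$, $m\le CA\F_0$,
$\|\widetilde E\|_\infty\le CA\F_0^{1/4}$, and
\[
\|\rho_p-1\|_q+\|j_p\|_q\le CA\F_0^{1/q}\qquad(2\le q\le\infty).
\]
\item[(b)] We have $m'\le CA\|Z\|_1$ and
\[
(K+V)'\le-2\beta K+3\beta m+C\|\widetilde E\|_\infty\G
+CA\big(\|Z\|_1+V^{1/2}\|Z\|_{6/5}\big).
\]
\item[(c)] Let $\Gamma=\sup_I(\G+A\|Z\|_1+A\|Z\|_{4/3})^{4/3}$ and $0<\tau\le1$. With constants
that also depend on an upper bound for $m+\|\widetilde E\|_\infty$,
\[
\int_I\|\rho_w\|^2dt\le C\,\Gamma\sup_I\|f\|_\infty^{2/3},\qquad
\sup_{[t_0+\tau,t_0+2]}\sn+\int_{t_0+\tau}^{t_0+2}\!\int\rho_w^{4/3}\le C_\tau\Gamma .
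\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) On $\{f>b\}$ we have $\log h\ge2+\eta|v|^2/2$, so that
\begin{equation}\label{excess}
(1+\eta|v|^2/2)f\le\mu\Phi(h)\qquad\text{on }\{f>b\}.
\end{equation}
Thus $(m+K)(t_0)\le C\F_0$. Chebyshev's inequality gives
\begin{equation}\label{Z}
\|Z\|_q^q\le C\|E\|^2\le C\F_0\qquad(1\le q\le2).
\end{equation}
Since $m'=\iint s$, we get $m\le CA\F_0$. Next, $|p-\mu|\le Cb$,
$|p-\mu|\le|f-\mu|+w$ and $b\ge\mu$. Therefore
\[
\frac{(p-\mu)^2}{b}\le C\mu\min(|h-1|,|h-1|^2)+Cw\le C\mu\Phi(h)+Cw .
\]
The Cauchy-Schwarz inequality gives the case $q=2$. The case $q=\infty$ is clear, and the
others follow by interpolation. Since $\sigma=\nabla\cdot E$, we obtain
$2V=\|\sigma-(\rho_p-1)\|_{H^{-1}}^2\le CA^2\F_0$. Finally, $(1-\Delta)E=E-\nabla\sigma$
implies
\[
\widetilde E=G*E-\nabla G*(\rho_p-1).
\]
As $G\in L^2$ and $\nabla G\in L^{4/3}$, this bounds $\widetilde E$.

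(b) The moment equations for $w$ give
\[
K'=-2\beta K+3\beta m+\int j_w\cdot E+\frac12\iint|v|^2s,\qquad
V'=-\int j_w\cdot E_w+\int\rho_s\,G*\rho_w .
\]
We add them and use $\|G*\rho_w\|_6\le CV^{1/2}$.

(c) As in \cite{S2}, the oddness of $\nabla G$ gives $\rho_wE_w=-\Div S$, where
\[
S(x)=-\frac12\int_{\R^3}\!\int_0^1\nabla G(z)\otimes z\;
\rho_w(x+\theta z)\rho_w(x+\theta z-z)\,d\theta dz .
\]
This tensor is symmetric and positive semidefinite, because $G$ is radially decreasing.
Since $-z\cdot\nabla G=G+e^{-|z|}/4\pi$, we have $\|S\|_1\le C(V+m^2)$. The tensor
$\mathsf B=\mathsf T[w]+\operatorname{diag}(0,S)$ satisfies $\mathsf B\ge\mathsf T[w]$ and
\[
\Div\mathsf B=\big(\rho_s,\ \rho_w\widetilde E-\beta j_w+j_s\big).
\]
Thus \eqref{serre} gives $\int_I\int y[w]\le C\Gamma$. The first inequality of Lemma
\ref{point} bounds $\rho_w$ in $L^2_{t,x}$. The third allows us to apply Lemma \ref{nash}
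with $\sy=\int y[w]dx$ and $\ell=5/2$, which bounds $\sn$. The second then bounds $\rho_w$ in
$L^{4/3}_{t,x}$.
\end{proof}

In the particular case $A=1$, $\eta=\frac12$, parts (a), (b), \eqref{Z} and Gronwall's
inequality give
\begin{equation}\label{base}
\sup_I\G+\Gamma\le C\F_0 .
\end{equation}
Together with (a) and (c), this yields
\begin{equation}\label{L2}
\int_{t_0}^{t_0+2}\|\sigma\|^2dt\le C\F(t_0)\Big(1+\sup_I\|f\|_\infty^{2/3}\Big).
\end{equation}

\subsection{Macroscopic equations}

In this subsection we prove Theorem \ref{thm3} on the lifespan of the solution. Since $\F$
is nonincreasing, it suffices to prove the following.

\begin{proposition}\label{macro}
If $\F(t_0)\le M$, then $\F(t_0+2)\le\vartheta\F(t_0)$ for some $\vartheta=\vartheta(M)<1$.
\end{proposition}

\begin{proof}
We use the splitting with $A=1$, $\eta=\frac12$. Space-time integrals and norms are taken
over $[t_0+1,t_0+2]\times\Omega$. Put $\overline\D=\int_{t_0+1}^{t_0+2}\D\,dt$.

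We first collect the integrability that the splitting provides. We have
\[
\|j_w\|_{8/7}\le\|\rho_w\|_{4/3}^{1/2}(2K)^{1/2},\qquad
\int|E_w|^{20/9}dx\le\|E_w\|^{8/9}\|E_w\|_{12/5}^{4/3}\le CV^{4/9}\int\rho_w^{4/3}dx .
\]
Hence Proposition \ref{conc} and \eqref{base} give
\begin{equation}\label{size}
\iint\Big(|\rho_p-1|^2+|j_p|^2+\rho_w^{4/3}+|j_w|^{8/7}+|E_w|^{20/9}\Big)\le C\F_0 .
\end{equation}
The maps $\sigma\mapsto\nabla E$ and $j\mapsto E_t$ are bounded on $L^q$ for $1<q<\infty$.
Young's inequality therefore shows that, for $\delta>0$ and $|R|\le C$,
\begin{equation}\label{young}
\iint\big(|E|+|\nabla E|+|E_t|\big)|R|\le\delta\F_0+C_\delta\iint|R|^2 .
\end{equation}

We next derive a momentum equation for a bounded quantity. Let
\[
\theta=\frac{h-1}{h+1},\qquad r=\frac{\rho-1}{\rho+1}.
\]
Then $|\theta-r|\le2|\sqrt h-\sqrt\rho|$. By the Gaussian logarithmic Sobolev inequality,
at each time
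\begin{equation}\label{lsi}
\frac14\iint\mu(\theta-r)^2dxdv\le\iint f\log\frac f{\rho\mu}\,dxdv\le\frac12\D .
\end{equation}
With $\mathcal L=\Delta_v-v\cdot\nabla_v$, equation \eqref{VPFP} becomes
\[
\theta_t+v\cdot\nabla_x\theta+E\cdot\nabla_v\theta-\tfrac12(1-\theta^2)E\cdot v
=\beta\mathcal L\theta+\frac{4\beta|\nabla_vh|^2}{(1+h)^3}.
\]
Choose an odd $\psi\in C_c^\infty(\R^3;\R^3)$ with $\int\psi_iv_k\mu\,dv=\delta_{ik}$, and put
$u=\int\psi\theta\mu\,dv$. Multiply the equation by $\psi\mu$, write $\theta=r+(\theta-r)$,
and integrate by parts in $v$. We obtain
\begin{equation}\label{mom}
u_t+\nabla r-\tfrac12(1-r^2)E=\Div R_1+R_2E+R_3+R_4 .
\end{equation}
Here $u,R_1,R_2,R_3$ are bounded pointwise by $C\int|\theta-r|\mu\,dv$. They are thus bounded
by a constant, and by \eqref{lsi} their squared $L^2_{t,x}$ norms are at most
$C\overline\D$. The term $R_4$ comes from $|\nabla_vh|^2$, and
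$\iint|R_4|\le C\overline\D$.

Let $E^\Lambda=\chi(E/\Lambda)E$, with $\chi$ as in Proposition \ref{smooth}. Then
$|E^\Lambda|\le\min(|E|,2\Lambda)$ and $|\nabla_{t,x}E^\Lambda|\le C|\nabla_{t,x}E|$. Fix
$0\le\zeta\in C_c^\infty(t_0+1,t_0+2)$ with integral one, and test \eqref{mom} with
$-\zeta E^\Lambda$. Since $\nabla\cdot E^\Lambda=\sigma$ on $\{|E|\le\Lambda\}$, the quantity
\[
\mathcal N=r\sigma+\tfrac12(1-r^2)|E|^2\mathbf 1_{|E|\le\Lambda}\ge0
\]
satisfies
\begin{align*}
\iint\zeta\mathcal N\le C\iint\Big(&|\nabla E|\mathbf 1_{|E|>\Lambda}+|u|(|E|+|E_t|)
+|R_1||\nabla E|\\
&+\Lambda|R_2||E|+|R_3||E|+\Lambda|R_4|\Big).
\end{align*}
We apply \eqref{young}, noting that
$\iint\mathbf 1_{|E|>\Lambda}\le2\Lambda^{-2}\F_0$. For each $\delta>0$ and each sufficiently
large $\Lambda$, this gives
\begin{equation}\label{coer}
\iint\zeta\mathcal N\le\delta\F_0+C_{\delta,\Lambda}\overline\D .
\end{equation}

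It remains to compare $\mathcal N$ with the free energy. Let
$2+2\sup(\rho_p+|\widetilde E|)\le\Lambda_0\le\Lambda$. We have $r^2\le r\sigma$ and
$\Phi(\rho)\le\sigma^2=(1+\rho)r\sigma$. Moreover, $\rho\le2\rho_w$ where $\rho>\Lambda_0$, and
$|E|\le2|E_w|$ where $|E|>\Lambda_0$. Hence
\[
\Phi(\rho)+\tfrac12|E|^2\le C\Lambda_0^2\,\mathcal N
+C\Lambda_0^{-1/6}\big(\rho_w^{4/3}+|E_w|^{20/9}\big).
\]
The remaining part of $\F$ is the middle term of \eqref{lsi}. By \eqref{size} and
\eqref{coer},
\[
\F(t_0+2)\le\int\zeta\F\,dt\le C\big(\Lambda_0^{-1/6}+\Lambda_0^2\delta\big)\F_0
+C'\overline\D .
\]
Choose $\Lambda_0$, then $\delta$, so that the coefficient of $\F_0$ is at most $\frac12$,
and then fix $\Lambda$. Since $\beta\overline\D\le\F_0-\F(t_0+2)$ by \eqref{free}, the
proposition follows.
\end{proof}

\section{Uniform bounds}

Throughout this section $\E_1(0)\le M$, and constants may depend on $M$. By Theorem
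\ref{thm3}, $\F(t)\le Ce^{-\lambda t}$, and we may assume $\lambda\le\beta$. We set
\[
\eta=\frac{\lambda}{200\beta},\qquad A(t)=e^{5\beta\eta t}=e^{\lambda t/40},\qquad
b(t,v)=A(t)e^{-(1-\eta)|v|^2/2},\qquad W=(f-b)_+ .
\]

\subsection{Bound for the distribution function}

\begin{proposition}\label{bounded}
Let $t_1=t_1(M)\le1$ be a time up to which $\E_1\le4M$. Then $\|f(t)\|_\infty\le C$ for all
$t\ge t_1$.
\end{proposition}

\begin{proof}
By \eqref{excess}, $\iint(f-1)_+\le C\F$. Writing $f=\min(f,1)+(f-1)_+$, we deduce from
Proposition \ref{smooth} that, for $\tau\le1$,
\begin{equation}\label{sup}
\|f(t_0+\tau)\|_\infty\le C_1\tau^{-36},\qquad
C_1\text{ depending on a bound for }\int_{t_0}^{t_0+\tau}\|\sigma\|\,dt .
\end{equation}
Here we used $\|E\|_6\le C\|\sigma\|$. In particular $\|f(t_1)\|_\infty\le C$, and so
\begin{equation}\label{growth}
\|f(t)\|_\infty\le Ce^{3\beta t}\qquad(t\ge t_1).
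\end{equation}

For each integer $k$ we use the splitting of Section \ref{split} with $t_0=k$ and $A=A(k)$.
Let $m_k$ and $\G_k$ be the values of $m$ and $\G$ at its initial time, that is, for the
function $W(k)$. Below, $o(1)$ denotes quantities that tend to zero as $k\to\infty$,
uniformly among the solutions considered.

By Proposition \ref{conc}(a), the quantities $\G_k$, $\|\widetilde E\|_\infty$ and
$Am^{1/20}$ are $o(1)$. For large $k$ we thus have $\|\widetilde E\|_\infty\le\beta\eta/2$,
so $Z\le|E_w|\mathbf 1_{|E_w|>\beta\eta/2}$. Since $\nabla G\in L^{7/5}$, we have
$\|E_w\|_{7/5}\le Cm$. It follows that
\[
A\|Z\|_q\le CAm^{7/(5q)}\le CAm^{21/20}=o(1)\,m\qquad(1\le q\le4/3).
\]
Part (b) now gives $m\le2m_k$ and
\begin{equation}\label{KV}
(K+V)'\le-2\beta(K+V)+2\beta V+6\beta m_k+o(1)\G .
\end{equation}
In particular $\G\le C\G_k$ on $[k,k+2]$, and $\Gamma\le C\G_k^{4/3}$.

We have $V\le C\|\rho_w\|_{6/5}^2\le Cm^{2/3}\int\rho_w^{4/3}dx$. By part (c), for any
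$\tau\in(0,1)$,
\[
\int_k^{k+1}V\,dt\le C\tau\G_k+C_\tau\G_k^2 .
\]
Hence this integral is $o(1)\G_k$, and \eqref{KV} yields
\begin{equation}\label{step1}
(K+V)(k+1)\le(e^{-2\beta}+o(1))\G_k+Cm_k .
\end{equation}
At time $k+1$ we have $p\le e^{-\beta\eta}b(k+1)$. Therefore
\[
W(k+1)\le\big(w(k+1)-(1-e^{-\beta\eta})b(k+1)\big)_+\le w(k+1).
\]
Separate the regions $|v|\le R$ and $|v|>R$, and use $(w-c)_+\le c^{-1/3}w^{4/3}$ on the
first. By part (c),
\[
m_{k+1}\le C_R\,\sn(k+1)+2R^{-2}K(k+1)\le C_R\G_k^{4/3}+CR^{-2}\G_k .
\]
Thus $m_{k+1}=o(1)\G_k$. Since $G>0$, the energy $K+V$ is monotone in $w$. So \eqref{step1}
implies
\[
\G_{k+1}\le(e^{-2\beta}+o(1))\G_k+o(1)\G_{k-1}.
\]
As $e^{-2\beta}<e^{-3\beta/2}$, induction gives $\G_k\le Ce^{-3\beta k/2}$.

Parts (a), (c) and \eqref{growth} now show that, for $k\ge k_0(M)$,
\[
\int_k^{k+2}\|\sigma\|^2dt\le CA(k)^2\F(k)
+C\big(e^{3\beta k}\big)^{2/3}\big(e^{-3\beta k/2}\big)^{4/3}\le C .
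\]
We conclude by \eqref{sup} with $\tau=1$ when $t\ge k_0+1$, and by \eqref{growth} at earlier
times.
\end{proof}

\subsection{Bound for the field}

\begin{proposition}\label{field}
The solution is global, and $\alpha_1(t)\le Ce^{-\lambda t/8}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
On $[0,t_1]$ we have $\alpha_1\le C\E_1^{1/2}\le C$. For $t\ge t_1$ we propagate a velocity
moment, as in \cite{LP,Wa}. Let $\langle v\rangle=(1+|v|^2)^{1/2}$ and
$\mathcal M=\iint\langle v\rangle^9W$. Since $b\ge2\mu$, we have $W\le2g^2\mu/b$, so
$\mathcal M(t_1)\le C$. As $W$ is bounded, splitting the velocity integrals at an optimal
radius gives
\[
\|\rho_W\|_4\le C\mathcal M^{1/4},\qquad
\Big\|\int\langle v\rangle^8W\,dv\Big\|_{12/11}\le C\mathcal M^{11/12}.
\]
By Proposition \ref{conc}(a) with $t_0=t$, and by Sobolev's inequality,
\begin{equation}\label{s4}
\|\sigma\|_4\le C(A^4\F+\mathcal M)^{1/4},\qquad
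\|E\|_{12}\le C\|\sigma\|_{12/5}\le C\|\sigma\|^{2/3}\|\sigma\|_4^{1/3}.
\end{equation}
Kato's inequality and \eqref{barrier} give $\K W\le Z|v|b$. We integrate this against
$\langle v\rangle^9$ and use \eqref{excess}, \eqref{Z} and \eqref{s4}:
\begin{align*}
\mathcal M'&\le-8\beta\mathcal M+C\iint W+CA\|Z\|_1+C\|E\|_{12}\mathcal M^{11/12}\\
&\le\big(-8\beta+C\|\sigma\|^{2/3}\big)\mathcal M+C\big(1+\|\sigma\|^{2/3}\big)A^4\F .
\end{align*}
By \eqref{L2} and Proposition \ref{bounded},
$\int_t^{t+1}\|\sigma\|^{2/3}\le Ce^{-\lambda t/3}$. Also $A^4\F\le Ce^{-9\lambda t/10}$.
Gronwall's inequality gives $\mathcal M\le Ce^{-\lambda t/2}$, and \eqref{s4} gives the bound
for $\alpha_1$ on the lifespan. By Proposition \ref{local}, the lifespan is infinite.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The last ingredient is the exact decay of the linearized flow.

\begin{proposition}\label{sharp}
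Solutions of \eqref{pVPFP} with zero right side satisfy
$\E_N(t)\le C\omega(t)^2\E_N(0)$ for every $N\ge0$, with $C$ depending only on $\beta$.
\end{proposition}

\begin{proof}
We prove the estimate for each Fourier mode $\xi$, writing $|\cdot|$ for the $L^2_v$ norm. If
$\xi=0$ in the periodic box, then $\hat g\perp\sqrt\mu$ and $|\hat g|$ decays like
$e^{-\beta t}\le\omega(t)$. Otherwise we rotate so that $\xi=(\kappa,0,0)$ with $\kappa>0$.
The space of functions $\varphi(v_1)e^{-(v_2^2+v_3^2)/4}$ and its orthogonal complement are
both invariant. On the complement there is no field, and the decay is again $e^{-\beta t}$.

We may therefore take $v$ one-dimensional. Write $\hat g=\sum_{l\ge0}g_le_l$ in the Hermite
basis, with $e_0=\sqrt\mu$ and $ae_l=\sqrt l\,e_{l-1}$. Put
\[
g^\perp=\hat g-g_0e_0,\qquad X=i\kappa(\hat g+\kappa^{-2}g_0e_0),\qquad Y=a\hat g,\qquad
\mathcal T=i\kappa v+\beta a^*a .
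\]
Denote the Hermite coefficients of $X,Y$ by $X_l,Y_l$. Since
$[a,\mathcal T]=i\kappa+\beta a$, the equation gives
\[
X_t+\mathcal TX=Y_0e_0,\qquad Y_t+\mathcal TY=-\beta Y-X,\qquad aX=i\kappa Y .
\]
The energy of the mode, $\mathsf e=|\hat g|^2+\kappa^{-2}|g_0|^2$, satisfies
$\mathsf e'=-2\beta|Y|^2$. Define
\[
P=(1+\kappa^2)\mathsf e=|X|^2+|g^\perp|^2,\qquad
Q=|Y|^2-|g^\perp|^2=\sum_{l\ge1}\frac l{l+1}|Y_l|^2,
\]
and $\Sigma=\sum_{l\ge0}\Sigma_l$ with $\Sigma_l=\Re X_l\overline{Y_l}$. Direct computation
gives
\begin{align*}
P'&=-2\beta|Y|^2-2\beta|aX|^2,\\
\Sigma'&=-2\beta\Re\langle aX,aY\rangle+|Y_0|^2-\beta\Sigma-|X|^2,\\
Q'&=-2\beta|aY|^2-2\sum_{l\ge1}\Sigma_l .
\end{align*}
Let $c=\min(\beta,4/\beta)$, so that $\gamma\le c\le\min(\beta,2)$. Our functional is
\[
H=P+c\Sigma+\frac{c^2}2Q
=\Big|X+\frac c2Y\Big|^2+\Big(1-\frac{c^2}4\Big)|g^\perp|^2+\frac{c^2}4Q .
\]
The three identities give $H'+\gamma H=-B-\sum_{l\ge1}B_l$, where
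\begin{align*}
B&=(c-\gamma)|X|^2+c(\beta-\gamma)\Sigma+(2\beta-c-\gamma)|Y|^2
=(c-\gamma)\Big|X+\frac2\gamma Y\Big|^2,\\
B_l&=2\beta l\Big(|X_l|^2+c\Sigma_l+\frac{c^2}2|Y_l|^2\Big)+c^2\Sigma_l
+\Big(c-\gamma\Big(\frac{c^2}2-1\Big)\frac l{l+1}\Big)|Y_l|^2 .
\end{align*}
The second expression for $B$ is trivial when $\beta\le2$. When $\beta>2$ it follows from
$\beta=\gamma/2+2/\gamma$. The first bracket in $B_l$ is at least $c^2|Y_l|^2/4$. Using
$\beta\ge c\ge\gamma$, we find
\[
B_l\ge2c\Big|X_l+\frac{3c}4Y_l\Big|^2
+c\Big[1-\frac{c^2}8+(l-1)\frac{c^2}2-\frac l{l+1}\Big(\frac{c^2}2-1\Big)_+\Big]|Y_l|^2 .
\]
If $l\ge2$ or $c^2\le2$, the square bracket is at least $1-c^2/8$. In the remaining case it
equals $\frac38(4-c^2)$. It is nonnegative in all cases, so $H'\le-\gamma H$.

If $\beta\ne2$, then $c<2$ and $H$ is equivalent to $|X|^2+|Y|^2$, uniformly in $\kappa$. If
$\beta=2$, then $|X+Y|^2\le H$, and $Y_t+\mathcal TY+Y=-(X+Y)$ controls $Y$ with a loss of
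the factor $1+t$. In both cases, for $t\ge\tau$,
\[
(|X|^2+|Y|^2)(t)\le C\omega(t-\tau)^2(|X|^2+|Y|^2)(\tau).
\]
Since $\mathsf e'=-2\beta|Y|^2$, there is $\tau\in(0,1)$ with
$2\beta|Y(\tau)|^2\le\mathsf e(0)$. Moreover $P\le|X|^2+|Y|^2\le P+|Y|^2$. Dividing by
$1+\kappa^2$, we obtain $\mathsf e(t)\le C\omega(t)^2\mathsf e(0)$ for $t\ge1$. For $t\le1$
this follows from $\mathsf e'\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Consider a regular solution with $\E_N(0)\le M$. It is global by Proposition \ref{field}. We
show that a bound $\alpha_N(t)\le Ce^{-\varepsilon t}$, with $\varepsilon>0$, implies the
stated decay of $\E_N$. This suffices by induction. Indeed, the bound holds for $N=1$ by
Proposition \ref{field}, and the decay of $\E_N$ gives the bound for $\alpha_{N+1}$.

Since $\alpha_N^2$ is integrable, \eqref{prod} gives $\E_N(t)\le C\E_N(\tau)$ for $t\ge\tau$.
Put $x_k=\E_N(k)^{1/2}$. By \eqref{lin} and \eqref{prod}, $g(k+1)$ differs from the linearized
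evolution of $g(k)$ by an error whose norm $\E_N^{1/2}$ is at most $Ce^{-\varepsilon k}x_k$.
Proposition \ref{sharp} then gives
\[
x_k\le C\omega(k)x_0+C\sum_{i<k}\omega(k-1-i)e^{-\varepsilon i}x_i .
\]
Dividing by $\omega(k)$, we get
\[
\frac{x_k}{\omega(k)}\le Cx_0+C\sum_{i<k}(1+i)e^{-\varepsilon i}\frac{x_i}{\omega(i)} .
\]
The discrete Gronwall inequality yields $x_k\le C\omega(k)x_0$, and hence
$\E_N(t)\le C\omega(t)^2\E_N(0)$ for all $t\ge0$.

The constants depend only on $\beta,\Omega,N,M$. By Proposition \ref{local}, global existence
and the estimate pass from regular data to all admissible data. The same is true of Theorem
\ref{thm3}, because $\F$ is continuous for the norm $\E_0^{1/2}$.
\end{proof}

\end{document}
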